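# Dirac Spectral Flow on Contact Three Manifolds: What It Can and Cannot Hear

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contact form $a$ and an adapted metric on a closed three manifold determine Dirac operators $D_r=D_0-\frac{ir}{2}\operatorname{cl}(a)$. We determine how much contact topology can be read from their small eigenvalues as $r\to\infty$. Any two closed contact three manifolds carry contact forms and adapted metrics whose spectra in $[-cr,cr]$ agree up to $e^{-cr}$. Outside an exponentially small set of $r$, their eta invariants are equal and their spectral flows differ by a constant. If the manifold is fixed and the operators are twisted by all flat bundles, such a matching exists if and only if the two contact structures induce the same spin-c structure.

## 1. Introduction

The spectral flow of the family $D_r$ enters Taubes's proof of the Weinstein conjecture [Ta]. Tsai [Ts1, Ts2] proposed to study how this family reflects the geometry of the contact form, beginning with the subleading term of its spectral flow. Savale has since found the order of that term, and has shown that the small eigenvalues see the closed Reeb orbits.

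Closed Reeb orbits generate the main invariants of contact structures. One may therefore hope that sufficiently fine asymptotics of $D_r$ detect tightness or fillability. This paper shows that they do not, even with exponential precision, and identifies the one invariant that they do detect.

### 1.1. Dirac spectral flow

All three manifolds are closed, connected and oriented unless they are described as pieces of another one. Contact structures are positive and cooriented. A metric is *adapted* to a contact form $a$ if $|a|=1$ and $da=2*a$. Such metrics always exist [CH].

A contact structure $\xi$ induces a spin-c structure $\mathfrak s_\xi$. A contact form for $\xi$ and an adapted metric determine a canonical Dirac operator $D_0$ on its spinor bundle. For a flat unitary bundle $E$, put
$$D_r^E=D_0^E-\tfrac{ir}{2}\operatorname{cl}(a),\qquad r\ge0 .$$
We drop $E$ when it is the trivial line bundle or is understood.

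List the eigenvalues, with multiplicity, as continuous functions
$$\cdots\le\lambda_j(r)\le\lambda_{j+1}(r)\le\cdots,\qquad \lambda_0(0)<0\le\lambda_1(0).$$
The spectral flow from $D_0$ to $D_r$ and the reduced eta invariant are
$$\mathsf f(r)=-\max\{j:\lambda_j(r)<0\},\qquad \bar\eta(r)=\tfrac12\big(\eta(D_r)+\dim\ker D_r\big).$$

**Definition 1.1.** Two such families $D^0_r$ and $D^1_r$ are *asymptotically isospectral* if there are $c>0$ and $s\in\mathbb Z$ with the following property. For all $r\ge 1/c$ and $j\in\mathbb Z$,
$$|\lambda^0_j(r)-\lambda^1_{j+s}(r)|\le e^{-cr},$$
unless both eigenvalues are greater than $cr$ or both are less than $-cr$.

This window is much wider than the window of size $r^{1/2}$ which governs the spectral flow in [Ts1, Ts2].

### 1.2. Main results

**Theorem A.** *Let $(Y_0,\xi_0)$ and $(Y_1,\xi_1)$ be any two contact three manifolds. There are nondegenerate contact forms $a_0,a_1$ for $\xi_0,\xi_1$, and adapted metrics, with the following properties.*

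1. *The families $D_r^0$ and $D_r^1$ are asymptotically isospectral.*
2. *There are $s\in\mathbb Z$, $c>0$ and a set $\mathcal E\subset[0,\infty)$ such that*
$$\mathsf f^0(r)=\mathsf f^1(r)+s\quad\text{and}\quad \bar\eta^0(r)=\bar\eta^1(r)\qquad\text{for all } r\notin\mathcal E .$$
*For large $R$, the measure of $\mathcal E\cap[R,\infty)$ is at most $e^{-cR}$.*
3. *Each $Y_i$ contains finitely many invariant tori without closed Reeb orbits, and there is an isometry between their complements which identifies $a_0$ with $a_1$. In particular, the two Reeb flows have the same periods and linearized return maps, with multiplicities.*

Thus every contact three manifold, overtwisted or not, is asymptotically isospectral to a star-shaped hypersurface in $\mathbb R^4$ with a suitable adapted metric.

On a fixed manifold more data are available, since one can twist by flat bundles. The second theorem says exactly what these data determine.

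**Theorem B.** *For contact structures $\xi_0,\xi_1$ on $Y$, the following are equivalent.*

1. $\mathfrak s_{\xi_0}=\mathfrak s_{\xi_1}$.
2. *There are contact forms for $\xi_0,\xi_1$ and adapted metrics such that $D_r^{0,E}$ and $D_r^{1,E}$ are asymptotically isospectral for every flat unitary bundle $E$.*
3. *There are contact forms for $\xi_0,\xi_1$ and adapted metrics such that, for every flat unitary line bundle $L$, some integer $s_L$ satisfies*
$$\int_0^\infty\big|\mathsf f^{0,L}(r)-\mathsf f^{1,L}(r)-s_L\big|\,dr<\infty .$$

*When these hold, the forms in (2) can be chosen nondegenerate, with a bijection between their closed Reeb orbits that preserves periods, linearized return maps and free homotopy classes.*

So the asymptotic twisted spectral flow determines the spin-c structure and no finer invariant of $\xi$. It does not detect tightness, fillability, Giroux torsion, or the homotopy class of the plane field within its spin-c structure.

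The contact forms in both theorems are constructed for the purpose. We make no claim about a prescribed form, or about exact equality of the whole spectrum.

### 1.3. Earlier work

Taubes [Ta] proved that
$$\mathsf f(r)=\frac{r^2}{32\pi^2}\int_Ya\wedge da+O(r^{3/2+\delta})$$
for some $\delta<\frac12$. For Thurston–Winkelnkemper forms, Tsai [Ts2] reduced the error to $O(r(\log r)^{9/2})$. Savale obtained the sharp bound $O(r)$ for adapted metrics [Sa1]. He also proved a trace formula over closed Reeb orbits, and found the limit of $\bar\eta(r)/r$ under dynamical hypotheses [Sa2, Sa3].

Reeb orbit data are rigid in special classes. The action spectrum recognizes Besse forms [CM], and an Anosov Reeb flow is determined up to orbit equivalence by the free homotopy classes of its closed orbits [BM]. Theorems A and B show that no comparable rigidity holds for nondegenerate forms in general.

Our analysis starts from an idea in [Ts2, §6]. There, eigensections are sorted by their Fourier modes on a neighborhood of an invariant torus and moved between model manifolds. Transplantation of eigenfunctions goes back to work on Sunada's examples; see [Bé]. Rearranged one-dimensional potentials whose spectra agree to infinite order appear in [CdV, GH]. On the topological side we use the description of Legendrian surgery as a contact cut [Le], due to Gay [Ga] and Baldwin–Etnyre [BE]. That a spin-c structure is determined by a quadratic function is known from [DM].

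The main new observation is that any two contact three manifolds can be assembled from the *same* Reeb-invariant pieces.

### 1.4. Contents of this paper

§2 collects basic estimates. §3 constructs the common pieces. §4 shows that permuting the pieces changes the small eigenvalues by exponentially small amounts. §5 recovers differences of eta invariants as averages of the spectral flow. §6 proves the two theorems.

**Remark 1.2.** The letters $c$ and $C$ denote positive constants, which may change from line to line. They may depend on the contact form, the metric and the flat bundle, but never on $r$.

## 2. Dirac Operator on a Contact Three Manifold

The canonical spinor bundle is $\underline{\mathbb C}\oplus K^{-1}$, where $K^{-1}\cong\ker a$. Its canonical connection is the spin-c connection whose Dirac operator annihilates the unit section of $\underline{\mathbb C}$. This connection is determined locally by $a$ and the metric [Ts2, §2.1].

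Write a section of $(\underline{\mathbb C}\oplus K^{-1})\otimes E$ as $\psi=(\alpha,\beta)$, and put $\Gamma=-\frac i2\operatorname{cl}(a)$. Then
$$\Gamma\psi=\tfrac12(\alpha,-\beta),\qquad D_r=D_0+r\Gamma .$$
The Weitzenböck formula reads
$$D_r^2=\nabla_r^*\nabla_r+\mathcal R-2r\Gamma, \tag{2.1}$$
where $\nabla_r=\nabla_0-\frac{ir}2a$ and the endomorphism $\mathcal R$ does not depend on $r$.

The following is a version of [Ts1, Proposition 2.2] for arbitrary sections. Norms are $L^2$ norms.

**Lemma 2.1.** *For $r\ge C$ and every $\psi=(\alpha,\beta)$ in the domain of $D_r$,*
$$r\|\beta\|^2\le C\big(\|D_r\psi\|^2+\|\psi\|^2\big).$$

*Proof.* For large $r$, (2.1) gives
$$\|D_r\beta\|^2\ge\|\nabla_r\beta\|^2+\tfrac r2\|\beta\|^2 .$$
Split $\nabla_r=\nabla_r'+b$ into its diagonal and off-diagonal parts. The part $b$ has order zero and is independent of $r$. By (2.1),
$$\langle D_r\alpha,D_r\beta\rangle=\langle\nabla'_r\alpha,b\beta\rangle+\langle b\alpha,\nabla_r'\beta\rangle+\langle\mathcal R\alpha,\beta\rangle .$$
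After an integration by parts in the first term, the right side is bounded by
$$C\|\alpha\|\big(\|\nabla_r\beta\|+\|\beta\|\big)\le C\|\alpha\|\,\|D_r\beta\| .$$
Hence $\|D_r\psi\|^2\ge\frac12\|D_r\beta\|^2-C\|\alpha\|^2$, and the lemma follows. ∎

The functions $\lambda_j$ are piecewise analytic, and
$$\lambda_j'=\langle\Gamma\psi,\psi\rangle=\tfrac12-\|\beta\|^2$$
for a suitable unit eigensection $\psi$. In particular $|\lambda_j'|\le\frac12$. Weyl's law for $D_0$ therefore gives
$$\#\{j:|\lambda_j(r)|\le\Lambda\}\le C(1+r+\Lambda)^3, \tag{2.2}$$
and Lemma 2.1 gives
$$\lambda_j'(r)\ge\tfrac14\qquad\text{when } r\ge C\text{ and }|\lambda_j(r)|\le1. \tag{2.3}$$

**Lemma 2.2.** *If two families are asymptotically isospectral with shift $s$, then for large $R$,*
$$\int_R^\infty|\mathsf f^0(r)-\mathsf f^1(r)-s|\,dr\le e^{-cR}.$$

*Proof.* The integrand is the number of $j$ for which exactly one of $\lambda_j^0(r)$ and $\lambda^1_{j+s}(r)$ is negative. Every such $j$ satisfies $|\lambda^0_j(r)|\le e^{-cr}$. By (2.2), at most $CR^3$ indices occur as $r$ ranges over $[R,R+1]$. By (2.3), each occurs on a set of measure at most $8e^{-cR}$. Sum over unit intervals and decrease $c$. ∎

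We shall also use the Atiyah–Patodi–Singer formula on a cylinder [APS]; see [Ts1, §1.5]. If $F$ is the curvature of the canonical connection on the determinant bundle, then
$$\mathsf f(r)=\operatorname{rk}(E)\Big(\frac{r^2}{32\pi^2}\int_Ya\wedge da+\frac{r}{16\pi^2}\int_Ya\wedge iF\Big)+\bar\eta(r)-\bar\eta(0). \tag{2.4}$$

## 3. From Legendrian Surgery to Mutation

### 3.1. Two solid tori

Let $N$ be the solid torus with coordinates $(u,\theta,t)$ and contact structure
$$\ker(dt+u\,d\theta),\qquad 0\le u\le2,\quad \theta,t\in\mathbb R/2\pi\mathbb Z .$$
Here $(\sqrt u,\theta)$ are polar coordinates on the disk.

Let $N'$ be obtained from $\{1\le u\le2\}$ by collapsing the orbits of $\partial_\theta-\partial_t$ on the torus $u=1$. In the coordinates
$$u'=u-1,\qquad \theta'=\theta,\qquad t'=t+\theta, \tag{3.1}$$
we have $dt+u\,d\theta=dt'+u'\,d\theta'$. Thus $N'$ is a smooth contact solid torus, with polar coordinates $(\sqrt{u'},\theta')$.

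A *tube* in a contact manifold is a contact embedding of $N$. To *cut* the tube is to replace $N$ by $N'$.

Part (1) of the next lemma is the result of [Ga] and [BE, Theorem 3.1]. We include a proof because we need one fixed model for all knots.

**Lemma 3.1.**

1. *Every neighborhood of a Legendrian knot contains a tube whose cut is the Legendrian surgery on that knot.*
2. *Every Darboux ball contains a tube whose cut is a connected sum with the standard $S^3$, and so does not change the contact manifold.*

*Proof.* (*Assertion* (1)) Put $u=\tan\phi$ and enlarge $N$ to
$$W=\{0\le\phi\le 2\pi/3\},\qquad \ker(\cos\phi\,dt+\sin\phi\,d\theta).$$
The substitution $\theta=\theta''+t$ makes the coefficient of $dt$ positive. It identifies $W$ with a solid torus $\{u\le\text{const}\}$ in the standard model, so $W$ is tight. The same substitution in the coordinates (3.1) shows that the cut of $W$ is tight.

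The torus $\phi=\pi/2$ is foliated by Legendrian circles tangent to $\partial_t$. A small perturbation makes it convex, with two dividing curves parallel to $\partial_t$. Let $W_0\supset N$ be the solid torus that it bounds.

A tight contact structure on a solid torus with two longitudinal dividing curves is determined by its boundary characteristic foliation [Ka]. After adjusting the boundary by Giroux flexibility, $W_0$ is therefore a standard neighborhood of a Legendrian knot, with meridian $\partial_\theta$ and contact framing $\partial_t$. Its cut is a tight solid torus with the same boundary and with meridian $\partial_\theta-\partial_t$. This is the definition of contact $(-1)$-surgery.

(*Assertion* (2)) The standard sphere is $\{0\le u\le\infty\}$, with $\partial_t$ collapsed at $u=\infty$. The coordinates (3.1) identify the cut of $N\subset S^3$ with $\{0\le u'\le\infty\}$, which is again the standard sphere. Now write the given manifold as a connected sum, inside the Darboux ball, with $S^3$ at a point outside $N$. ∎

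Give both $N$ and $N'$ the contact form
$$a=\frac{dt+u\,d\theta}{1+\sqrt2\,u}. \tag{3.2}$$
Its Reeb field is
$$\partial_t+\sqrt2\,\partial_\theta=(1+\sqrt2)\,\partial_{t'}+\sqrt2\,\partial_{\theta'} .$$
Every torus $u=\text{const}$ is invariant and carries an irrational linear flow. The only simple closed orbit in either solid torus is the core, and all its iterates are nondegenerate.

On the *collar* $\mathcal C=\{1.2\le u\le1.8\}$ we use the adapted metric
$$a^2+du^2+\tfrac14(\partial_ua)^2. \tag{3.3}$$
It is invariant under translations in $\theta$ and $t$. Let $P\subset N$ and $P'\subset N'$ be the regions $u\le1.8$. Fix adapted metrics on $P$ and $P'$ which extend (3.3). This is possible because adapted metrics correspond to compatible complex structures on $\ker a$, and these form a contractible space at each point.

### 3.2. Mutant pairs

Suppose that a contact manifold $M$ contains $2k$ disjoint tubes. Let $Y_0$ be the result of cutting the first $k$, and $Y_1$ the result of cutting the last $k$. Let $X\subset M$ be the complement of the regions $u<1.2$ of all the tubes.

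Choose a contact form on $M$ equal to (3.2) on every tube. The closed orbits of bounded period outside the tubes form a compact set disjoint from the tubes. The usual genericity argument, with perturbations supported outside the tubes, therefore makes all of them nondegenerate. Choose an adapted metric on $X$ equal to (3.3) on the collars.

Each $Y_i$ is now obtained by gluing to $X$, along the collars,

> $k$ copies of $P$ and $k$ copies of $P'$.

Only the positions of these copies differ. We call $Y_0$ and $Y_1$, with the resulting contact forms and metrics, a *mutant pair*. Removing the middle tori $u=1.5$ leaves two manifolds which are isometric by a map preserving the contact forms.

Let $E$ be a flat unitary bundle on $X$ which is trivial on every collar, and fix a parallel unitary frame on each collar. Gluing trivial bundles over the solid tori gives flat bundles $E_0\to Y_0$ and $E_1\to Y_1$. We call these *corresponding bundles*.

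### 3.3. Existence of mutant pairs

We use three results from contact topology. They are recalled in [DGS, §§1–2].

- **(E)** Overtwisted contact structures on a closed three manifold are isotopic if they are homotopic as plane fields, and every homotopy class contains one [El].
- **(EH)** Every contact three manifold is obtained from any given overtwisted one by Legendrian surgery on a link [EH].
- **(H)** Connected sum with plane fields on $S^3$ acts transitively on the homotopy classes of plane fields which induce a given spin-c structure.

**Proposition 3.2.**

1. *Any two contact three manifolds form a mutant pair for suitable contact forms and adapted metrics.*
2. *Suppose that $\xi_0,\xi_1$ are contact structures on $Y$ with $\mathfrak s_{\xi_0}=\mathfrak s_{\xi_1}$. Then one can take $M=Y$ as a smooth manifold, with each tube contained in a ball. Moreover, the contactomorphisms $Y_i\cong(Y,\xi_i)$ can be chosen so that both maps $X\to Y_i\cong Y$ are homotopic to the inclusion $X\subset M=Y$.*

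*Proof.* (*Assertion* (1)) Let $M$ be overtwisted. By (EH), it contains Legendrian links $\Lambda_0$ and $\Lambda_1$ whose surgeries are the two given manifolds. A small Legendrian isotopy makes them disjoint. Lemma 3.1(1) replaces their components by disjoint tubes.

The two collections of tubes may have different sizes. Add tubes from Lemma 3.1(2) to the smaller collection until the sizes agree. This does not change the result of cutting that collection.

(*Assertion* (2)) By (H) and (E), there are overtwisted structures $\zeta_0,\zeta_1$ on $S^3$ such that $\xi_0\#\zeta_0$ and $\xi_1\#\zeta_1$ are isotopic on $Y$. After an isotopy of $\xi_1$ we may assume that they are equal. Let $M$ be $Y$ with this structure.

For each $i$ there is then a ball $B_i\subset Y$ which contains the summand $(S^3,\zeta_i)$, and outside which the structure is $\xi_i$. By (EH), there is a Legendrian link $\Lambda_i\subset B_i$ whose surgery turns that summand into the standard sphere. The result is $(Y,\xi_i)$, under an identification which is the identity outside $B_i$.

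Proceed as in (1), keeping the $i$-th collection of tubes inside $B_i$. The balls $B_0$ and $B_1$ are allowed to overlap. The map $X\to Y_i\cong Y$ agrees with the inclusion outside $B_i$, and sends $X\cap B_i$ into $B_i$. A straight line homotopy in $B_i$ joins it to the inclusion. ∎

## 4. Transplanting Eigensections

**Theorem 4.1.** *For a mutant pair and corresponding flat bundles, the two Dirac families are asymptotically isospectral.*

The proof cuts each Fourier mode of an eigensection at a place where that mode is exponentially small. No single torus works for all modes, but two tori in each collar suffice.

### 4.1. Decay on a collar

Choose a translation invariant orthonormal frame on $\mathcal C$ with first vector $e_1=\partial_u$. Together with the parallel frame of $E$, it trivializes the twisted spinor bundle. In this trivialization $D_r$ preserves each Fourier mode
$$\varphi(u)e^{i(p\theta+qt)},\qquad n=(p,q)\in\mathbb Z^2,$$
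and acts on $\varphi$ as
$$\operatorname{cl}(e_1)\,\partial_u+i\operatorname{cl}(w)+B(u),\qquad w=p\,d\theta+q\,dt-\tfrac r2a . \tag{4.1}$$
The matrix $B$ is independent of $n$ and $r$. The covector $w$ is orthogonal to $du$.

Divide the modes into two sets, and assign an interval to each:
$$\mathbb Z^2_-=\{p\ge\tfrac32q\},\quad J_-=[1.3,1.4];\qquad\qquad \mathbb Z^2_+=\{p<\tfrac32q\},\quad J_+=[1.6,1.7].$$
Let $\Pi_\pm$ be the projections onto these sets of modes. Let $J'_\pm$ be the middle third of $J_\pm$, and $u_\pm$ its midpoint.

**Lemma 4.2.** *There is $c_0>0$ with the following property. If $r\ge C$, $|\lambda|\le c_0r$ and $D_r\psi=\lambda\psi$ on $\mathcal C$, then*
$$\|\Pi_\pm\psi\|_{L^2(J'_\pm\times T^2)}\le Ce^{-cr}\|\psi\|_{L^2(\mathcal C)} .$$

*Proof.* The form $a$ is a positive multiple of $u\,d\theta+dt$. For $u\in J_-$, the ray through $(u,1)$ meets the half plane $p\ge\frac32q$ only at the origin. For $u\in J_+$, the same holds for the half plane $p\le\frac32q$. By homogeneity and compactness, there is $c_1>0$ such that
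$$|w|\ge c_1(r+|n|)\qquad\text{for } n\in\mathbb Z^2_\pm,\ u\in J_\pm . \tag{4.2}$$

By (4.1), the $n$-th mode of $\psi$ satisfies
$$\varphi'=(A+S)\varphi,\qquad A=i\operatorname{cl}(e_1)\operatorname{cl}(w),\qquad S=\operatorname{cl}(e_1)(B-\lambda).$$
Here $A^2=|w|^2$ and $|A'|+|S'|\le C(r+|n|)$. Take $c_0=c_1/10$. For large $r$ we then have $|S|\le|w|/5$, and so
$$\tfrac12(|\varphi|^2)''\ \ge\ \operatorname{Re}\big\langle\big((A+S)^2+A'+S'\big)\varphi,\varphi\big\rangle\ \ge\ \tfrac12|w|^2|\varphi|^2 .$$
Thus $g=|\varphi|^2$ satisfies $g''\ge c_1^2r^2g$ on $J_\pm$. By comparison,
$$g(u+x)+g(u-x)\ge2g(u)\cosh(c_1rx)\qquad\text{for } u\in J'_\pm,\ 0\le x\le\tfrac1{30}.$$
Integrating in $x$ gives $g(u)\le Ce^{-cr}\int_{J_\pm}g$, uniformly in $n$. Sum over $n$ and use Parseval's identity. ∎

### 4.2. The transplantation map

Define three Hilbert spaces:

- $\mathcal H_X$ consists of the $L^2$ sections over $X$ such that, on every collar, $\Pi_\pm\psi=0$ for $u<u_\pm$;
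- $\mathcal H_P$ and $\mathcal H_{P'}$ consist of the $L^2$ sections over $P$ and $P'$ such that, on the collar, $\Pi_\pm\psi=0$ for $u>u_\pm$.

For each $i$, extension by zero gives an orthogonal decomposition
$$L^2(Y_i)=\mathcal H_X\oplus\mathcal H_P^{\oplus k}\oplus\mathcal H_{P'}^{\oplus k}.$$
The right side does not depend on $i$. It therefore defines a unitary map $U:L^2(Y_0)\to L^2(Y_1)$, which is independent of $r$.

Choose smooth functions $\chi_\pm(u)$ with values in $[0,1]$ which vanish near $u_\pm$ and equal $1$ outside $J'_\pm$. Let $\boldsymbol\chi$ act as $\chi_-\Pi_-+\chi_+\Pi_+$ on every collar, and as the identity elsewhere.

If $\psi$ is smooth, then every summand of $\boldsymbol\chi\psi$ in the decomposition above is smooth. The Dirac operator acts on these summands separately, and in the same way on $Y_0$ and $Y_1$. Hence
$$D^1_r\,U\boldsymbol\chi\psi=U\,D_r^0\,\boldsymbol\chi\psi .$$
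On a collar, $[D_r^0,\boldsymbol\chi]=\operatorname{cl}(e_1)(\chi_-'\Pi_-+\chi_+'\Pi_+)$.

Let $\psi$ be a unit eigensection of $D^0_r$ with eigenvalue $|\lambda|\le c_0r$. By Lemma 4.2, the section $\tilde\psi=U\boldsymbol\chi\psi$ satisfies
$$\|\tilde\psi-U\psi\|\le\varepsilon,\qquad \|(D_r^1-\lambda)\tilde\psi\|\le\varepsilon,\qquad\text{where }\varepsilon=Ce^{-cr}. \tag{4.3}$$
The same statement holds with $Y_0$ and $Y_1$ exchanged.

### 4.3. Proof of Theorem 4.1

(*Counting eigenvalues*) Let $[x,y]\subset[-c_0r,c_0r]$ have midpoint $m$ and length $2h$. Let $\psi_1,\dots,\psi_K$ be an orthonormal basis of eigensections of $D^0_r$ for the eigenvalues in $[x,y]$. By (2.2), $K\le Cr^3$. Put $\varepsilon'=\sqrt K\varepsilon$, which is less than $\frac12$ for large $r$.

For $b\in\mathbb C^K$ and $\Psi=\sum b_j\tilde\psi_j$, (4.3) gives
$$\|\Psi\|\ge(1-\varepsilon')|b|,\qquad \|(D^1_r-m)\Psi\|\le\big((1+\varepsilon')h+\varepsilon'\big)|b| .$$
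So on a space of dimension $K$,
$$\|(D^1_r-m)\Psi\|\le\big(h+2\varepsilon'(1+2h)\big)\|\Psi\| .$$
By the min–max principle, $D^1_r$ has at least $K$ eigenvalues in $[x-\delta,y+\delta]$. Here we may take $\delta=e^{-c_2r}$, with $c_2>0$ independent of $x$, $y$ and large $r$. The symmetric statement also holds.

(*The shift is constant*) Call $x\in(-c_0r,c_0r)$ *good* at $r$ if its distance to both spectra exceeds $\delta$. By (2.2), the points of this interval which are not good have measure at most $Cr^3\delta$. In particular, good points exist.

Put $n_i(r,x)=\max\{j:\lambda^i_j(r)<x\}$. By the previous step, the two operators have the same number of eigenvalues between any two good points. Hence
$$s(r)=n_1(r,x)-n_0(r,x)$$
does not depend on the good point $x$. A point which is good at $r$ remains good at nearby parameters, and $n_i(\cdot,x)$ is locally constant there. Therefore $s(r)$ is equal to one integer $s$ for all large $r$.

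(*Matching eigenvalues*) At a good point $x$, we have $\lambda^0_j(r)<x$ if and only if $\lambda^1_{j+s}(r)<x$. Thus no good point lies between these two eigenvalues. If the interval between them meets $[-\frac12c_0r,\frac12c_0r]$, its length is at most $Cr^3\delta$. This is Definition 1.1, after decreasing $c$. ∎

## 5. Averaging the Eta Invariant

Call two Dirac families, on $Y_0$ and $Y_1$, *locally isomorphic* if there exist:

- finite open covers $\{O^0_\nu\}$ and $\{O^1_\nu\}$;
- isomorphisms $O_\nu^0\to O_\nu^1$ of the contact forms, metrics and flat bundles;
- subordinate partitions of unity which correspond under these isomorphisms.

We need two examples. The first is the pair $D_r^L$, $D_r$ for a flat line bundle $L$, with a cover by balls. The second is a mutant pair, covered by the interiors of $X$ and of the solid tori. There we take a partition of unity which is the same function of $u$ on every collar.

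For locally isomorphic families, the integrals in (2.4) agree. Hence
$$\bar\eta^0(r)-\bar\eta^1(r)=\bar\eta^0(0)-\bar\eta^1(0)+\mathsf f^0(r)-\mathsf f^1(r). \tag{5.1}$$

For a function $g$ on $[0,\infty)$, define the Gaussian average
$$\mathcal M_R(g)=\int_{R/2}^{2R}\omega_R(r)g(r)\,dr,\qquad \omega_R(z)=\pi^{-1/2}R^{-1/4}e^{-(z-R)^2/\sqrt R}.$$
As $R\to\infty$, we have $\mathcal M_R(1)\to1$, and $\mathcal M_R(g)\to0$ for every integrable $g$.

**Proposition 5.1.** *For locally isomorphic families, $\mathcal M_R(\bar\eta^0-\bar\eta^1)\to0$. Equivalently,*
$$\lim_{R\to\infty}\mathcal M_R(\mathsf f^0-\mathsf f^1)=\bar\eta^1(0)-\bar\eta^0(0).$$

*Proof.* We move the parameter $r$ into the lower half plane, where the resolvent is exponentially localized. Take $R$ large, and let
$$z=r-ix,\qquad R/2\le r\le2R,\qquad 0\le x\le R^{1/4},\qquad y\ge0,\qquad \tau=x+y>0 .$$
For either family, put $T=D_0+z\Gamma-iy$.

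(*Step 1: the resolvent*) We claim that $\|T\psi\|\ge\tau/4$ for every unit $\psi$. Indeed,
$$-\operatorname{Im}\langle T\psi,\psi\rangle=\tfrac x2+y-x\|\beta\|^2 . \tag{5.2}$$
If $y\ge x$, the right side is at least $y-\frac x2\ge\tau/4$.

Suppose instead that $y<x$ and $\|T\psi\|<\tau/4$. Then $\|D_r\psi\|\le2x$. Lemma 2.1 gives $\|\beta\|^2\le C(1+x^2)/r<\frac14$. Now (5.2) is again at least $\tau/4$, a contradiction.

Since $T$ has index zero, $G=T^{-1}$ exists and $\|G\|\le4/\tau$. The operator $(D_0-i)^{-1}$ has finite Schatten $4$-norm, and
$$(D_0-i)G=1+(iy-i-z\Gamma)G .$$
Therefore $\|G\|_4\le CR(1+\tau^{-1})$. Define
$$Z(z,y)=\operatorname{Tr}G_0^4-\operatorname{Tr}G_1^4 ,$$
where $G_i$ belongs to the $i$-th family. This function is holomorphic in $z$, and
$$|Z(z,y)|\le CR^4\tau^{-4}\qquad\text{for }\tau\le1. \tag{5.3}$$

(*Step 2: localization*) We show, by the method of Combes and Thomas [CT], that
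$$|Z(z,y)|\le CR^5e^{-c\tau}\qquad\text{for }\tau\ge1. \tag{5.4}$$

Let $\chi$ be a member of the partition of unity. Choose $\tilde\chi$ supported in the same open set and equal to $1$ near $\operatorname{supp}\chi$. The local isomorphism lets us regard these cutoffs as operators between the two manifolds. Put
$$Q=T_1\tilde\chi-\tilde\chi T_0=\operatorname{cl}(d\tilde\chi).$$
Then $\tilde\chi G_0-G_1\tilde\chi=G_1QG_0$. Telescoping and taking traces gives
$$\operatorname{Tr}(\chi G_0^4)-\operatorname{Tr}(\chi G_1^4)=\sum_{p=1}^4\operatorname{Tr}\big(\chi G_1^p\,Q\,G_0^{5-p}\big). \tag{5.5}$$

Choose a smooth function $h$ on $Y_1$ which is $0$ on $\operatorname{supp}\chi$ and $1$ on $\operatorname{supp}d\tilde\chi$. Put $\mu=\tau/(8+8\sup|dh|)$. By Step 1, the operator
$$e^{-\mu h}T_1e^{\mu h}=T_1+\mu\operatorname{cl}(dh)$$
has an inverse $G_\mu$ with $\|G_\mu\|_4\le2\|G_1\|_4$. Moreover,
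$$\chi G_1^pQ=e^{-\mu}\chi G_\mu^pQ .$$
Hölder's inequality bounds each term of (5.5) by $CR^5e^{-\mu}$. Summing over the partition of unity proves (5.4).

(*Step 3: a formula for the eta invariant*) For real $\lambda\ne0$ and $3<w<4$, Euler's beta integral gives
$$\operatorname{Im}\int_0^\infty\frac{y^{3-w}\,dy}{(\lambda-iy)^4}=-\sin\Big(\frac{\pi w}2\Big)B(4-w,w)\,\operatorname{sign}(\lambda)|\lambda|^{-w}.$$
Suppose that $D_r^0$ and $D_r^1$ are invertible. By (2.3), this excludes only finitely many $r\in[R/2,2R]$.

Sum the identity over both spectra, which is legitimate for $w>3$, and subtract. The left side becomes
$$\int_0^\infty y^{3-w}\operatorname{Im}Z(r,y)\,dy .$$
By (5.4), this is holomorphic for $\operatorname{Re}w<4$. The factor $\sin(\pi w/2)B(4-w,w)$ tends to $\pi/2$ as $w\to0$. Analytic continuation to $w=0$ yields
$$\bar\eta^0(r)-\bar\eta^1(r)=-\frac1\pi\operatorname{Im}\int_0^\infty y^3Z(r,y)\,dy. \tag{5.6}$$

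(*Step 4: shifting the contour*) An eigenvalue $\lambda$ with $|\lambda|\le1$ contributes at most $C(1+|\log|\lambda||)$ to $\int_0^1y^3|Z|\,dy$. By (2.3), this is integrable in $r$. Fubini's theorem and (5.6) give
$$\mathcal M_R(\bar\eta^0-\bar\eta^1)=-\frac1\pi\operatorname{Im}\int_0^\infty y^3\int_{R/2}^{2R}\omega_R(z)Z(z,y)\,dz\,dy .$$
For each $y>0$, replace the segment $[R/2,2R]$ by the other three sides of the rectangle of depth $R^{1/4}$ below it. On this rectangle, $|\omega_R(r-ix)|\le e\,\omega_R(r)$.

By (5.4), the bottom side contributes at most $CR^5e^{-cR^{1/4}}$. On the vertical sides, $|\omega_R|\le Ce^{-R^{3/2}/4}$. There, (5.3) and (5.4) give
$$\int_0^{R^{1/4}}\!\!\int_0^\infty y^3|Z|\,dy\,dx\le CR^5 .$$
All three contributions tend to zero. The second formulation follows from (5.1). ∎

## 6. Proof of the Main Theorems

### 6.1. Proof of Theorem A

Take the mutant pair given by Proposition 3.2(1). Nondegeneracy and assertion (3) were established in §3.2. Assertion (1) is Theorem 4.1.

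Let $s$ be the shift, and put $\mathcal E=\{r:\mathsf f^0(r)\ne\mathsf f^1(r)+s\}$. Lemma 2.2 bounds the measure of $\mathcal E\cap[R,\infty)$, and shows that $\mathcal M_R(\mathsf f^0-\mathsf f^1)\to s$. Proposition 5.1 then gives
$$s=\bar\eta^1(0)-\bar\eta^0(0).$$
By (5.1), $\bar\eta^0(r)=\bar\eta^1(r)$ for every $r\notin\mathcal E$. ∎

### 6.2. Proof of Theorem B

(*From* (1) *to* (2)) Take the mutant pair of Proposition 3.2(2). Let $E$ be a flat unitary bundle on $Y=M$. Each tube lies in a ball, so $E|_X$ is trivial on every collar. It therefore defines corresponding bundles $E_i\to Y_i$.

The map $\pi_1(X)\to\pi_1(Y_i)$ is onto, so a flat bundle on $Y_i$ is determined by its restriction to $X$. The homotopy in Proposition 3.2(2) then shows that $E_i\cong E$ under $Y_i\cong Y$. Theorem 4.1 gives (2).

The same homotopy shows that each closed orbit in $X$ has the same free homotopy class in both manifolds. The remaining closed orbits are the iterates of the cores of the solid tori. Each core is homotopic into a collar, and hence is contractible in $Y$. This proves the last statement of the theorem.

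(*From* (2) *to* (3)) This is Lemma 2.2.

(*From* (3) *to* (1)) For a flat line bundle $L$, put
$$q_i(L)=\bar\eta^{i,L}(0)-\bar\eta^{i}(0).$$
Proposition 5.1, applied to $D_r^{i,L}$ and $D^i_r$, gives
$$\mathcal M_R(\mathsf f^{i,L}-\mathsf f^i)\to-q_i(L).$$
Apply hypothesis (3) to $L$ and to the trivial bundle. We obtain
$$q_1(L)-q_0(L)=s_L-s_{\underline{\mathbb C}}\in\mathbb Z. \tag{6.1}$$

Write $\mathfrak s_{\xi_1}=\mathfrak s_{\xi_0}\otimes H$ for a line bundle $H$. Let $\gamma\subset Y$ be a link Poincaré dual to $c_1(H)$.

The groups $\Omega_1^{\mathrm{Spin}^c}$ and $\Omega_3^{\mathrm{Spin}^c}$ vanish, and the homology of $\mathbb{CP}^\infty\times\mathbb{CP}^\infty$ is free and lies in even degrees. Hence $\Omega_3^{\mathrm{Spin}^c}(\mathbb{CP}^\infty\times\mathbb{CP}^\infty)=0$. So $Y$ bounds a compact four manifold $W$ over which $\mathfrak s_{\xi_0}$, $H$ and $L$ all extend.

For each $i$, extend the metric and the canonical connection over $W$, as products near the boundary. Let $\sigma_i$ be the Chern form of the resulting connection on the determinant bundle. Extend the connection on $L$ so that its Chern form $\ell$ vanishes near the boundary.

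Apply the Atiyah–Patodi–Singer theorem on $W$ with and without $L$, and subtract. The $\hat A$ terms cancel, leaving
$$q_i(L)\equiv\pm\frac12\int_W(\sigma_i\wedge\ell+\ell\wedge\ell)\pmod{\mathbb Z},$$
with a sign independent of $i$.

The form $\frac12(\sigma_1-\sigma_0)$ represents $c_1(H)$ on $W$. This class is dual to a properly embedded surface $\Sigma$ with $\partial\Sigma=\gamma$. Therefore
$$q_1(L)-q_0(L)\equiv\pm\int_\Sigma\ell\pmod{\mathbb Z}.$$
Up to inversion, $\exp(2\pi i\int_\Sigma\ell)$ is the holonomy of $L$ around $\gamma$. By (6.1), this holonomy is trivial for every flat line bundle $L$.

Unitary characters separate the elements of $H_1(Y;\mathbb Z)$, so $[\gamma]=0$. Thus $H$ is trivial and $\mathfrak s_{\xi_0}=\mathfrak s_{\xi_1}$. ∎

**Remark 6.1.** The construction handles any finite collection of contact manifolds at once. For $m$ manifolds, choose $m$ disjoint collections of $k$ tubes in one overtwisted manifold. Each of the given manifolds is then the union of the same $X$ with $k$ copies of $P'$ and $(m-1)k$ copies of $P$.

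**Remark 6.2.** The integer $s$ in Theorem A depends only on where the count begins. If the spectral flow is measured from $D_{r_0}$ for some $r_0\notin\mathcal E$, the two spectral flows are equal for every $r\notin\mathcal E$.
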